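# Affine friezes by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the frieze of an affine quiver satisfies $X_{n+2b}-\mathcal K X_{n+b}+X_n=0$ at every extending vertex. It rests on one observation: if the initial variables are weighted by the null root, then no nonzero polynomial in the frieze entries has negative degree. The same observation yields Pallister's periodic quantities and his integrability theorem. It also proves his two conjectures in types $\tilde E_7$ and $\tilde E_8$, and settles the case of $\tilde D_N$ with $N$ even, where he left integrability open.

## 1. Introduction

Let $Q$ be an acyclic quiver whose underlying graph is an affine Dynkin diagram. Its *frieze* is the family $X^v_n$, with $v$ a vertex and $n\in\mathbb Z$, determined from indeterminates $X^v_0$ by
$$X^v_{n+1}X^v_n=1+\prod_{w\to v}X^w_n\prod_{v\to w}X^w_{n+1}.$$
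The shift $\varphi\colon X^v_n\mapsto X^v_{n+1}$ is an automorphism of the field $F$ generated over $\mathbb C$ by the $X^v_0$. An element has *period* $p$ if it is fixed by $\varphi^p$.

Let $\delta$ be the smallest positive integer vector with $\sum_{w\sim v}\delta_w=2\delta_v$. A vertex is *extending* if $\delta_v=1$. In type $\tilde A_{p,q}$ put $b=\operatorname{lcm}(p,q)$. In types $\tilde D_N,\tilde E_6,\tilde E_7,\tilde E_8$ put, respectively,
$$(p_1,p_2,p_3)=(2,2,N-2),\ (2,3,3),\ (2,3,4),\ (2,3,5),$$
and let $b=\operatorname{lcm}(p_1,p_2,p_3)$.

**Theorem A.** *There is a $\varphi$-invariant $\mathcal K\in F$ such that*
$$X^v_{n+2b}-\mathcal K X^v_{n+b}+X^v_n=0$$
*for every extending vertex $v$ and every $n$.*

In the next two theorems we follow [P] and orient the trees so that each vertex is a sink or a source. The extending vertices of $\tilde D_N$ are $1,2$ at one end and $N,N+1$ at the other. The sequences at the extending vertices are called $a_n,e_n,g_n$ in $\tilde E_6$, $a_n,h_n$ in $\tilde E_7$, and $a_n$ in $\tilde E_8$.

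**Theorem B.** (i) *The following quantities have the stated periods.*

| Type | Quantity | Period |
|---|---|---|
| $\tilde D_N$ | $(X^1_{n+1}+X^1_{n-1})/X^2_n$ | $N-2$ |
| $\tilde D_N$ | $X^1_n/X^2_n$ and $X^N_n/X^{N+1}_n$ | $2$ |
| $\tilde E_6$ | $(a_n+g_{n\pm4})/e_{n\pm2}$ | $3$ |
| $\tilde E_6$ | $(a_{n+3}+a_{n-3})/a_n$ | $2$ |
| $\tilde E_7$ | $(a_{n+3}+a_{n-3})/h_n$ | $4$ |
| $\tilde E_7$ | $(a_{n+4}+a_{n-4})/a_n$ | $3$ |
| $\tilde E_7$ | $a_nh_{n+7}-h_{n+3}a_{n+4}=(a_{n+12}+a_n)/h_{n+6}$ | $2$ |
| $\tilde E_8$ | $(a_{n+d}+a_{n-d})/a_n$ for $d=6,10,15$ | $30/d$ |

(ii) *Let $(d,p)$ be $(1,b)$ in type $\tilde D_N$, $(3,2)$ in $\tilde E_6$, $(4,3)$ in $\tilde E_7$, and any of $(6,5),(10,3),(15,2)$ in $\tilde E_8$. Then at each extending vertex $X_{n+d+p}X_n-X_{n+d}X_{n+p}$ has period $d$.*

The periodic quantities of type $\tilde A$ are obtained in §2.4.

**Theorem C.** *The reduced cluster map is Liouville integrable, with rational first integrals, in types $\tilde E_6,\tilde E_7,\tilde E_8$ and $\tilde D_N$ for every $N\ge4$.*

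The reduced map is recalled in §4.

### Previous proofs

Assem, Reutenauer and Smith [ARS] proved that the friezes of types $\tilde A$ and $\tilde D$ satisfy linear recurrences. Periodic quantities and integrability in type $\tilde A$ were studied by Fordy and Marsh [FM] and by Fordy and Hone [FH].

I know two proofs of Theorem A that cover the exceptional types.

* Keller and Scherotzke [KS] use cluster categories, the Caldero–Keller multiplication theorem [CK], the representation theory of tame quivers, and a computation of the Coxeter transformation.
* Pallister [P] uses elementary nonlinear calculations, carried out separately for each diagram. He also obtains most of Theorems B and C, computing the Poisson brackets case by case. In the arXiv text, some proofs for $\tilde E_7$ and $\tilde E_8$ are deferred to his thesis.

Related recent work identifies the growth coefficients of the friezes attached to tubes. It uses cluster modular groups and cluster categories [BFPTY], or theta functions [PS].

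### What is new

The main contribution is the proof. Theorem A is proved in §2 by a single argument for all $\tilde D$ and $\tilde E$ types. Its only outside input is the list of adjacency eigenvalues of the diagrams. Even the Laurent property is proved directly. For Theorems B and C, the only substantial case distinction is a *linear* calculation, Lemma 4. No computer is needed.

The results cover Theorems 1.1, 1.2, 1.3 and 1.5 of [P]. They also include three statements left open there, for which I know no earlier proof in the literature:

* the equality in the last $\tilde E_7$ row of the table;
* the case $d=15$ in type $\tilde E_8$;
* integrability of $\tilde D_N$ for all even $N$.

Several ingredients are borrowed. The Laurent phenomenon is due to Fomin and Zelevinsky [FZ]. Tracking degrees by a tropical recurrence is standard; see [FH, GP]. The vanishing argument is modelled on Pisot's classical use of the fact that an integer sequence tending to zero is eventually zero. The group in §3 is the grading group of Geigle and Lenzing [GL]. The integrals in §4 are those of the dressing chain [VS], as in [FH, P], and they commute by the Lenard–Magri argument [M].

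## 2. Proof of Theorem A

Except in §2.4, the graph is a tree.

### 2.1. Set-up

Choose integers $h(v)$ with $h(w)=h(v)+1$ for each arrow $w\to v$, and put $x_v(2n+h(v))=X^v_n$. The pairs $(v,t)$ with $t\equiv h(v)\pmod 2$ are called *sites*, and $t$ is called time. The frieze rule becomes
$$x_v(t+1)\,x_v(t-1)=1+y_v(t),\qquad y_v(t):=\prod_{w\sim v}x_w(t).\tag{1}$$
Each vertex $v$ has exactly one entry $x_v$ at time $0$ or $1$. These entries generate $F$, so they are algebraically independent. "Laurent polynomial" always refers to these variables.

Give $x_v$ the weight $\delta_v$. For a nonzero Laurent polynomial $f$, let $\deg f$ and $\operatorname{low}f$ be the largest and smallest weights of its monomials. Let $\bar f$ be its *leading part*, the sum of its terms of largest weight. All three notions extend to quotients, hence to $F^\times$. Put $\deg0=-\infty$.

**Lemma 1.**

(a) *Each $x_v(t)$ is a Laurent polynomial, and all its weights are congruent to $\delta_v$ modulo $2$.*

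(b) *We have $\deg x_v(t)=\delta_v$. The leading parts $m_v(t):=\overline{x_v(t)}$ are monomials, and*
$$m_v(t+1)\,m_v(t-1)=\prod_{w\sim v}m_w(t).\tag{2}$$

(c) *For $t\ge1$ we have $\operatorname{low}x_v(t)=(3-2t)\delta_v$.*

*Proof.* (a) The entries at times $0,1,2,3$ are Laurent polynomials, since computing them only requires division by initial variables. For $w\sim v$, the product $y_w(t)$ contains the factor $x_v(t)$. Hence
$$y_v(t+1)\,y_v(t-1)=\prod_{w\sim v}\bigl(1+y_w(t)\bigr)=1+x_v(t)P,$$
where $P$ is a polynomial in the entries at time $t$. It follows that
$$x_v(t+2)=x_v(t-2)\,y_v(t+1)-P,$$
since both sides give $1+y_v(t+1)$ when multiplied by $x_v(t)$. Induction proves the Laurent property for $t\geq 0$, and negative times are symmetric. The parity statement holds because the substitution $x_v(t)\mapsto(-1)^{\delta_v}x_v(t)$ preserves (1).

(b) Inductively $\deg y_v(t)=2\delta_v>0$, so the term $1$ in (1) does not affect leading parts.

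(c) The cases $t=1,2$ are immediate. For $t\ge2$ we have inductively $\operatorname{low}y_v(t)=(6-4t)\delta_v<0$. Therefore $\operatorname{low}x_v(t+1)=(6-4t)\delta_v-(5-2t)\delta_v=(1-2t)\delta_v$. ∎

By (2), the exponent vectors of the monomials $m_v(t)$ solve the linear equation
$$\xi_v(t+1)+\xi_v(t-1)=\sum_{w\sim v}\xi_w(t).\tag{3}$$
We use the following textbook fact [BH, §3.1.1]. The eigenvalues of the adjacency matrix are $2$ and $-2$, each simple, and the numbers $2\cos(\pi j/p_i)$ with $0<j<p_i$ and $i=1,2,3$.

**Lemma 2.** *There is a monomial $\Lambda\ne1$ of weight $0$ such that, for all $f\in F^\times$,*
$$\deg\varphi f=\deg f,\qquad \overline{\varphi^bf}=\Lambda^{\deg f}\,\bar f.$$

*Proof.* Extend a solution of (3) by zero off the sites, and expand it in eigenvectors of the adjacency matrix. The components with eigenvalue $2\cos(\pi j/p_i)$ are $2b$-periodic in $t$. The components with eigenvalues $2$ and $-2$ have the forms $(\alpha+\beta t)\delta_v$ and $(-1)^{t+h(v)}(\alpha'+\beta' t)\delta_v$, and the sign is $+1$ on sites.

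Thus, on sites, $\xi_v(t+2b)-\xi_v(t)$ is a constant multiple of $\delta_v$. This means that $m_v(t+2b)=\Lambda^{\delta_v}m_v(t)$ for some monomial $\Lambda$, necessarily of weight $0$. If $\Lambda$ were $1$, every solution of (3) would be periodic, but $t\delta_v$ is not.

Since (2) is reversible, the substitution $\varphi_0\colon m_v(t)\mapsto m_v(t+2)$ permutes the Laurent monomials. It also preserves weights. For a monomial $f$ we have $\overline{\varphi f}=\varphi_0f$. Distinct monomials therefore give distinct leading parts, which cannot cancel. So $\overline{\varphi f}=\varphi_0\bar f$ for every $f$, and both claims follow. ∎

### 2.2. The vanishing lemma

**Lemma 3.** *If $f$ is a polynomial in the frieze entries and $\deg f<0$, then $f=0$.*

*Proof.* Suppose $f\ne0$. Each $\varphi^nf$ is a nonzero Laurent polynomial, so
$$\operatorname{low}\varphi^nf\le\deg\varphi^nf=\deg f<0.$$
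On the other hand, $f$ is a finite linear combination of Laurent monomials $g$ of negative weight. For each of them, Lemma 1(c) gives
$$\operatorname{low}\varphi^ng=-4n\deg g+O(1)\longrightarrow+\infty\qquad(n\to+\infty).$$
Hence $\operatorname{low}\varphi^nf\to+\infty$, a contradiction. ∎

### 2.3. The recurrence

Let $u,u'$ be any two entries at extending vertices. Write $u_\pm=\varphi^{\pm b}u$ and $u'_\pm=\varphi^{\pm b}u'$, and consider
$$W=u_-u'-u\,u'_-.$$
Both products have degree $2$ and leading part $\Lambda^{-1}\bar u\bar u'$. All weights in $W$ are even, so $\deg W\le0$. By Lemma 2, $\varphi^bW-W$ has negative degree. By Lemma 3 it is zero, which says that
$$\frac{u_++u_-}{u}=\frac{u'_++u'_-}{u'}.$$
Call this common value $\mathcal K$. Taking $u'=\varphi u$ shows that $\varphi\mathcal K=\mathcal K$. This proves Theorem A in all types $\tilde D$ and $\tilde E$. ∎

### 2.4. Type $\tilde A_{p,q}$

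For completeness we include the classical argument; compare [ARS, FM, FH]. Index the vertices cyclically by $k\in\mathbb Z$, with $p$ arrows of the form $k+1\to k$ in each turn. Define a lattice path by $P_{k+1}=P_k+(1,0)$ for those arrows and $P_{k+1}=P_k-(0,1)$ for the others. Put $u(P_k+(n,n))=X^k_n$. This defines $u$ on all of $\mathbb Z^2$, and
$$u(i,j)\,u(i+1,j+1)-u(i+1,j)\,u(i,j+1)=1,\qquad u(i+p,j)=u(i,j+q).$$

Subtracting two adjacent relations shows that
$$J_i=\frac{u(i-1,j)+u(i+1,j)}{u(i,j)}$$
is independent of $j$. Hence $\varphi J_i=J_{i+1}$ and $J_{i+p}=J_i$. The other coordinate similarly gives a quantity of period $q$.

Translation by $p$ acts on the two-dimensional solution space of $w_{i+1}+w_{i-1}=J_iw_i$. It preserves Wronskians, so it has determinant $1$. On the solutions $u(\cdot,j)$, the shift $\varphi^b$ agrees with the $(b/p+b/q)$-th power of this translation. Cayley–Hamilton now gives the recurrence. Its coefficient is invariant because it equals $(X^k_{n+2b}+X^k_n)/X^k_{n+b}$ for every $n$. ∎

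## 3. Proof of Theorem B

We repeat the argument of §2.3 with shorter steps in place of $\varphi^b$.

### 3.1. Three commuting steps

Let $T(v,t)=(v,t+1)$ and $\tau=T^2$. Graph automorphisms act on the first coordinate. We use the following ones.

* In $\tilde D_N$ put $r=N-2$ and $\sigma=(1\;2)(N\;N{+}1)$. Let $\pi$ reverse the diagram, acting on the leaves as $(1\;N)(2\;N{+}1)$ for even $r$ and as $(1\;N\;2\;N{+}1)$ for odd $r$. Then $\pi\sigma=\sigma\pi$ and $\pi^2=\sigma^r$.
* In $\tilde E_6$ let $\rho$ be a rotation of order $3$.
* In $\tilde E_7$ let $\sigma$ be the reflection.

Define three commuting permutations of the sites.

| Type | $S_1$ | $S_2$ | $S_3$ |
|---|---|---|---|
| $\tilde D_N$ | $\pi T^r$ | $\pi\sigma T^r$ | $\sigma\tau$ |
| $\tilde E_6$ | $\tau^3$ | $\rho\tau^2$ | $\rho^{-1}\tau^2$ |
| $\tilde E_7$ | $\sigma\tau^6$ | $\tau^4$ | $\sigma\tau^3$ |
| $\tilde E_8$ | $\tau^{15}$ | $\tau^{10}$ | $\tau^6$ |

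In every case
$$S_1^{p_1}=S_2^{p_2}=S_3^{p_3}=:C,\qquad S_1S_2S_3=C\tau.\tag{4}$$
From now on $\ell$ denotes a site at an extending vertex, and $\{i,j,k\}=\{1,2,3\}$. Permutations act on functions by $(Su)(\ell)=u(S\ell)$.

Let $L$ be the abstract abelian group presented by (4). The determinant of the relations shows that $L/\langle\tau\rangle$ has order
$$p_1p_2p_3\Bigl(\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1\Bigr)=4,\ 3,\ 2,\ 1$$
in the four types. This is the number of extending vertices, and $L$ permutes them transitively. So $L$ acts simply transitively on the sites $\ell$.

Fix $\ell_0$ and write $\ell=S_1^{n_1}S_2^{n_2}S_3^{n_3}\ell_0$. The residues $n_i(\ell)\in\mathbb Z/p_i$ are well defined, and $\tau$ increases each of them by $1$. A function invariant under $S_j$ and $S_k$ depends only on $n_i$.

### 3.2. A linear identity

**Lemma 4.** *Let $\xi$ be a function on sites, with values in a complex vector space, that satisfies (3) at all non-extending vertices. For $\ell=(v,t)$, with $v'$ the neighbour of $v$, put*
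$$u(\ell)=\xi_v(t),\qquad s(\ell)=\xi_v(t)+\xi_v(t+2)-\xi_{v'}(t+1).$$
*Then*
$$(1-S_i)(1-S_j)\,u=\bigl(1+S_k+\dots+S_k^{p_k-1}\bigr)\,s.\tag{5}$$

*Proof.* Extend $\xi$ by zero off the sites. By decomposing into joint eigenfunctions, we may assume that the graph automorphisms above act as scalars. It then suffices to work at one extending vertex, regarding $u$ and $s$ as sequences in $t$.

Put $[n]=T^{n-1}+T^{n-3}+\dots+T^{1-n}$. Let $\xi_1=u,\xi_2,\dots$ be the values of $\xi$ along the path from this vertex to the nearest branch vertex. Equation (3) gives
$$\xi_n=[n]\,u-[n-1]\,T^{-1}s.\tag{6}$$

The table below lists one further relation in each case but one. In the first three rows, $\xi$ vanishes at the branch vertex by symmetry. In the last three, we use (3) at the branch vertex:

* In $\tilde E_6$ it reads $[2]\xi_3=3\xi_2$.
* In $\tilde E_7$ it reads $[2]\xi_4=2\xi_3+\alpha$, where $[2]\alpha=\xi_4$.
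* In $\tilde E_8$ it reads $[2]\xi_6=\xi_5+\alpha+\beta$, where $[2]\alpha=\xi_6$ and $[3]\beta=[2]\xi_6$.

Here $\alpha,\beta$ are the values at the remaining neighbours, and we eliminate them. Substituting (6) and multiplying by a power of $T$ turns each relation into $Pu=Rs$. We write $\Phi_n$ for the $n$-th cyclotomic polynomial in $\tau$.

| Case | Relation | $P$ | $R$ | $(1-C)/\prod_i(1-S_i)$ |
|---|---|---|---|---|
| $\tilde D_N,\ \sigma=-1$ | $\xi_2=0$ | $\Phi_2$ | $1$ | $\frac1{1+\tau}$ |
| $\tilde E_6,\ \rho\ne1$ | $\xi_3=0$ | $\Phi_3$ | $\Phi_2$ | $\frac{1+\tau^3}{1+\tau^2+\tau^4}$ |
| $\tilde E_7,\ \sigma=-1$ | $\xi_4=0$ | $\Phi_2\Phi_4$ | $\Phi_3$ | $\frac{1-\tau^3}{1-\tau^4}$ |
| $\tilde E_6,\ \rho=1$ | $[2]\xi_3=3\xi_2$ | $\Phi_1^2\Phi_2$ | $\Phi_6$ | $\frac{1+\tau^3}{(1-\tau^2)^2}$ |
| $\tilde E_7,\ \sigma=1$ | $[3]\xi_4=2[2]\xi_3$ | $\Phi_1^2\Phi_2\Phi_3$ | $\Phi_{12}$ | $\frac{1+\tau^6}{(1-\tau^4)(1-\tau^3)}$ |
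| $\tilde E_8$ | $[5]\xi_6=[2][3]\xi_5$ | $\Phi_1^2\Phi_2\Phi_3\Phi_5$ | $\Phi_{30}$ | $\frac{1+\tau^{15}}{(1-\tau^{10})(1-\tau^6)}$ |

For example, the last relation becomes
$$[5]\bigl([6]-[2][3]\bigr)u=\bigl([5]^2-[2][3][4]\bigr)T^{-1}s.$$
Here $[6]-[2][3]=[2][3](T-T^{-1})^2$, and
$$T^8\bigl([5]^2-[2][3][4]\bigr)=\tau^8+\tau^7-\tau^5-\tau^4-\tau^3+\tau+1=\Phi_{30}.$$

In each row, $R/P$ is the last entry written in lowest terms. That entry also equals
$$\frac{1+S_k+\dots+S_k^{p_k-1}}{(1-S_i)(1-S_j)}.$$
So (5) is obtained by multiplying $Pu=Rs$ by a polynomial in $T$.

There remains $\tilde D_N$ with $\sigma=1$ and $\pi=\pm1$. Let $\zeta_1,\dots,\zeta_{r-1}$ be the values at the inner vertices, and put $\zeta_0=2u$ and $\zeta_r=2\pi u$. Equation (3) and symmetry give
$$\zeta_n=(T^n+T^{-n})u-[n]T^{-1}s,\qquad \zeta_{r-n}=\pi\zeta_n\qquad(0\le n\le r).$$
The relations $\zeta_r=\pi\zeta_0$ and $T\zeta_r-\zeta_{r-1}=\pi(T\zeta_0-\zeta_1)$ therefore read
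$$(1-\pi T^r)^2u=(1+\tau+\dots+\tau^{r-1})s,\qquad(1-\tau)(1-\pi T^r)u=(1+\pi T^r)s.$$
These are the required cases of (5). ∎

### 3.3. The periodic quantities

Apply Lemma 4 to the exponent vectors of the monomials $m$, for which $s=0$. It shows that $m(S_i\ell)/m(\ell)$ is invariant under $S_j$ and $S_k$. We may therefore write
$$\mu_{i,n}=\frac{m(S_i\ell)}{m(\ell)},\qquad n=n_i(\ell).$$

**Proposition 5.** *The quantity*
$$J_i(\ell)=\frac{x(S_i\ell)+x(S_i^{-1}\ell)}{x(\ell)}$$
*depends only on $n_i(\ell)$, and so has period $p_i$. Moreover,*
$$x(\ell)\,x(S_2S_3\ell)-x(S_2\ell)\,x(S_3\ell)=J_1(S_1\ell).$$

*Proof.* By Lemma 1, each entry has the form $x=m(1+\eta+\cdots)$, where $\eta$ is homogeneous of weight $-2$ and the omitted terms have lower weight. Divide (1) by (2) and compare terms of weight $-2$. The term $1$ in (1) contributes a monomial of weight $-2\delta_v$, so it matters only at extending vertices. Thus Lemma 4 applies to $\eta$, with
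$$s(\ell)=\frac1{m(\ell)\,m(\tau\ell)}.$$

Consider
$$W(\ell)=x(\ell)\,x(S_iS_j\ell)-x(S_i\ell)\,x(S_j\ell).$$
The two products have the same leading part, so $\deg W(\ell)\le0$. The part of weight $0$ is $m(\ell)m(S_iS_j\ell)$ times $\bigl((1-S_i)(1-S_j)\eta\bigr)(\ell)$. By (5) and the relation $S_iS_j=S_k^{p_k-1}\tau$, this equals
$$\sum_{a=0}^{p_k-1}\frac{m(\ell)}{m(S_k^a\ell)}\cdot\frac{m(S_k^{p_k-1}\tau\ell)}{m(S_k^a\tau\ell)}.\tag{7}$$
This expression is built from the $\mu_{k,n}$ and depends only on $n_k(\ell)$. Hence $W(\ell)-W(S_i^{-1}\ell)$ has negative degree, and it vanishes by Lemma 3. Dividing by $x(\ell)x(S_j\ell)$ gives $J_i(S_j\ell)=J_i(\ell)$. This holds for both $j\ne i$, which proves the first claim.

For $k=1$ we have $p_1=2$. With $n=n_1(\ell)$, the sum (7) is
$$\mu_{1,n+1}+\mu_{1,n}^{-1}=\frac{m(S_1^2\ell)+m(\ell)}{m(S_1\ell)}.$$
So $W(\ell)x(S_1\ell)-x(S_1^2\ell)-x(\ell)$ has degree less than $1$. Its weights are odd, so it too vanishes by Lemma 3. ∎

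*Proof of Theorem B.* (i) Proposition 5 gives every row except the second. For that row put $\kappa_n=X^2_n/X^1_n$. The frieze rule gives $X^1_nX^1_{n+1}=X^2_nX^2_{n+1}$, so $\kappa_n\kappa_{n+1}=1$. The other end of the diagram is the same.

(ii) For $\gamma_n=X_{n+d+p}X_n-X_{n+d}X_{n+p}$ we have
$$\frac{\gamma_n-\gamma_{n-d}}{X_nX_{n+p}}=(\varphi^p-1)\,\frac{X_{n+d}+X_{n-d}}{X_n}.$$
In type $\tilde E$, the last fraction is some $J_i$ with $p_i=p$. In type $\tilde D_N$, it is a value of $J_3$ times a quantity of period $2$, so it has period $b$. In both cases the right side is zero. ∎

For odd $N$, [P, §4.1.3] also gives a twisted form of (ii): the quantity
$$X^1_{n+N-1}X^1_n-\kappa_{n+1}^2X^1_{n+N-2}X^1_{n+1}$$
has period $2$. (The factor $\kappa_{n+1}^2$ goes with $p=N-2$. For $p=2N-4$ the factor is $1$, by (ii).) This follows too. The quantity is $\kappa_{n+1}$ times
$$X^1_nX^2_{n+N-1}-X^2_{n+1}X^1_{n+N-2}.$$
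The latter is a Wronskian of two solutions of the three-term recurrence with coefficients $J_3$. It is therefore invariant under $S_3$, and $S_3^2=\tau^2$.

## 4. Proof of Theorem C

We compute brackets only between leading parts, and then use Lemma 2 to return to the frieze.

### 4.1. The reduced map

Take $h=0$ on sinks and $h=1$ on sources, and let $B$ be the exchange matrix. Up to sign, the presymplectic form of [P] is
$$\omega=\sum_{\text{edges }vw}d\log x_v(t)\wedge d\log x_w(t+1)\tag{8}$$
at $t=0$, where each edge is written so that $(v,t)$ is a site. The expression is independent of $t$, because its values at $t$ and $t-1$ differ by
$$\sum_wd\log y_w(t)\wedge d\log\bigl(x_w(t+1)x_w(t-1)\bigr)=0.$$
By the same calculation, (8) holds for all $t$ with $m$ in place of $x$.

The *reduced space* is the torus whose characters are the monomials with exponent vector in the image of $B$. It has dimension $\operatorname{rank}B$, and $\omega$ descends to a symplectic form on it. Its function field $F_{\rm red}$ is generated by the $y_v(t)$ with $t=0,1$. If $f,g\in F_{\rm red}$ and a vector field $D$ satisfies $\iota_D\omega=-df$, then $\{f,g\}=Dg$. We call $D$ a Hamiltonian field of $f$.

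Induction on (1) and (2) shows that all $y_v(t)$, all $\bar y_v(t)$ and all ratios $x_v(t)/m_v(t)$ lie in $F_{\rm red}$. So $\varphi$ restricts to a Poisson automorphism of $F_{\rm red}$, the *reduced cluster map*. We must find $\frac12\operatorname{rank}B$ Poisson-commuting invariants in $F_{\rm red}$ that are algebraically, and hence functionally, independent.

### 4.2. Brackets of monomials

For $\ell=(v,t)$ put $Y(\ell)=m(\ell)m(\tau\ell)=\bar y_v(t+1)$. Use the monomials $m$ at times $t+1$ and $t+2$ as coordinates. By (8), the field $D_\ell=\partial/\partial\log m_v(t+2)$ is a Hamiltonian field of $\log Y(\ell)$. We claim that
$$D_\ell\log\mu_{i,n}=\begin{cases}1&\text{if }n=n_i(\ell),\\0&\text{otherwise.}\end{cases}\tag{9}$$

The function $D_\ell\log m$ solves (3). It vanishes at time $t+1$, and at time $t+2$ it is the indicator of $v$. Replace it by zero at all times $\le t+1$. Lemma 4 applies to the truncated function, with $s$ the indicator of $\ell$.

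Choose $\ell'$ with $n_i(\ell')=n$, and sum (5) over the sites $S_j^c\ell'$ with $c\in\mathbb Z$. The left side telescopes to $D_\ell\log\mu_{i,n}$. The right side counts the pairs $(c,a)$ with $0\le a<p_k$ and $S_j^cS_k^a\ell'=\ell$. There is one such pair if $n_i(\ell)=n$, and none otherwise. This proves (9).

Now choose $\ell$ with $n_i(\ell)=n-1$, and put
$$z_{i,n}=\mu_{i,n-1}\,\mu_{i,n}=\frac{Y(S_i\ell)}{Y(\ell)}\in F_{\rm red}.$$
By (9), the Hamiltonian field $E_{i,n}=D_{S_i\ell}-D_\ell$ of $\log z_{i,n}$ satisfies
$$E_{i,n}\log\mu_{i,n}=1,\qquad E_{i,n}\log\mu_{i,n-1}=-1,\tag{10}$$
and it kills every other $\mu$.

The monomial
$$\lambda=\prod_{n\in\mathbb Z/p_i}\mu_{i,n}=\frac{m(C\ell)}{m(\ell)}$$
is independent of $i$ and $\ell$. It equals $z_{1,0}$, so it lies in $F_{\rm red}$. It is not $1$, because $\tau^b$ is a power of $C$ and so $\Lambda$ is a power of $\lambda$.

Equation (10) has two consequences.

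* The monomial $\lambda$ commutes with every $z_{i,n}$, and $z_{i,n}$ commutes with $z_{j,n'}$ for $i\ne j$.
* The monomials $\lambda$ and $\mu_{i,n}$, for all $i$ and all $n\ne0$, are algebraically independent. Indeed, suppose $\lambda^e\prod\mu_{i,n}^{e_{i,n}}=1$ with $e_{i,0}=0$. Applying $E_{i,n}$ gives $e_{i,n}=e_{i,n-1}$, so all exponents vanish.

### 4.3. The integrals

Fix $i$ and omit it from the notation. Write $J_n$ for $J_i(\ell)$ when $n_i(\ell)=n$. Then
$$\bar J_n=\mu_n+\mu_{n-1}^{-1}=\mu_n(1+z_n^{-1}).$$
Also $J_n/\mu_n\in F_{\rm red}$, because $z_n$ and all ratios $x/m$ lie in that field.

Regard $\mathbb Z/p$ as a cycle with $p$ edges $\{n-1,n\}$. Define
$$H_d=\sum_M\ \prod_{n\text{ not covered by }M}J_n,$$
where $M$ runs over the sets of $d$ disjoint edges. Empty sums are $0$, so $H_d$ is defined for all $d\in\mathbb Z$. It is invariant, since $\varphi J_n=J_{n+1}$. If it is nonzero, it has degree $0$ and its leading part $\bar H_d$ is the same polynomial in the $\bar J_n$. Otherwise put $\bar H_d=0$.

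Let $\alpha\in\{0,1\}^p$ indicate the points not covered by $M$. Then $\mu^\alpha$ is $\lambda$ divided by one $z_n$ for each edge of $M$. Hence $H_d\in F_{\rm red}$, and $\bar H_d$ is a function of $\lambda$ and the $z_n$.

We also have
$$\sum_d(-1)^d\bar H_d=\lambda+\lambda^{-1}.\tag{11}$$
To see this, expand $\prod_n(\mu_n+\mu_{n-1}^{-1})$. Say that the edge $\{n-1,n\}$ *cancels* in a term if factor $n-1$ contributes $\mu_{n-1}$ and factor $n$ contributes $\mu_{n-1}^{-1}$. By inclusion–exclusion, the left side of (11) is the sum of the terms with no cancelling edge. These terms are $\lambda$ and $\lambda^{-1}$.

Restoring the index $i$, our integrals are
$$H_{1,0}\qquad\text{and}\qquad H_{i,d}\quad(i=2,3,\ \ 1\le d<p_i/2).\tag{12}$$

**Independence.** For fixed $i$, order the Laurent monomials in $\mu_1,\dots,\mu_p$ lexicographically. The largest monomial of $\bar J_n$ is $\mu_n$. For $0\le d<p/2$, the largest monomial of $\bar H_d$ is $\mu_1\cdots\mu_{p-2d}$. In each family these monomials are multiplicatively independent. So the $\bar J_n$ are algebraically independent, and so are these $\bar H_d$.

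By (11), the $\bar H_{i,d}$ with $1\le d<p_i/2$ are then independent over $\mathbb C(\lambda)$. For different $i$ they involve disjoint sets of indeterminates over $\mathbb C(\lambda)$. Finally, $\bar H_{1,0}=\lambda+2+\lambda^{-1}$. Thus the leading parts of (12) are independent. A polynomial relation among functions of degree $0$ passes to their leading parts, so the functions (12) are independent too.

**The leading parts commute.** For different $i$ this follows from §4.2. Fix $i$, and put $\theta_n=1/(1+z_n)$. Then
$$d\log\bar J_n=d\log\mu_n-\theta_n\,d\log z_n,\qquad(1-\theta_{n-1})\,\theta_n=\frac1{\bar J_{n-1}\bar J_n}.$$
Let $\alpha,\beta$ be indicators of uncovered sets, and let $c_{\alpha\beta}$ be the constant $\{\log\mu^\alpha,\log\mu^\beta\}$. By (10),
$$\begin{aligned}
\{\log\bar J^\alpha,\log\bar J^\beta\}
&=c_{\alpha\beta}+\sum_n(\alpha_n\beta_{n-1}-\alpha_{n-1}\beta_n)(\theta_n-\theta_{n-1}\theta_n)\\
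&=c_{\alpha\beta}+\sum_n\frac{\alpha_n\beta_{n-1}-\alpha_{n-1}\beta_n}{\bar J_{n-1}\bar J_n}.
\end{aligned}$$
Consequently $\{\bar H_d,\bar H_e\}=U_{d,e}+V_{d,e}$, where $U_{d,e}$ and $V_{d,e}$ are homogeneous in the independent variables $\bar J_n$, of degrees $2(p-d-e)$ and $2(p-d-e-1)$. Both are antisymmetric in $d,e$.

Since $\lambda$ commutes with $\bar H_d$, equation (11) gives $\sum_e(-1)^e\{\bar H_d,\bar H_e\}=0$. Comparing homogeneous parts gives $U_{d,e}=V_{d,e-1}$. Antisymmetry then gives $U_{d,e}=V_{d-1,e}$. So $V_{d,e}$ depends only on $d+e$. It vanishes for $d<0$, hence always, and then so does $U_{d,e}$.

**The integrals commute.** Let $H,H'$ be two of the functions (12), and put $f=\{H,H'\}$. The bracket has constant coefficients in the derivations $x_v\,\partial/\partial x_v$, and these do not raise degree. Now $H-\bar H$ and $H'-\bar H'$ have negative degree, and $\{\bar H,\bar H'\}=0$. Hence $\deg f<0$.

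But $f$ is $\varphi$-invariant. If it were nonzero, Lemma 2 would give $\Lambda^{\deg f}=1$, which is impossible. So $f=0$.

**Counting.** The list (12) has
$$\nu=\lceil (N-2)/2\rceil,\ 3,\ 3,\ 4$$
members in types $\tilde D_N,\tilde E_6,\tilde E_7,\tilde E_8$. In each diagram some set of $\nu$ vertices meets every edge. In type $\tilde E$ take the smaller colour class. In type $\tilde D$ take every second inner vertex, starting at one branch vertex, together with the other branch vertex.

Thus $\operatorname{rank}B\le2\nu$. Conversely, $\nu$ independent commuting functions on a symplectic space force its dimension to be at least $2\nu$. So $\nu=\frac12\operatorname{rank}B$, and Theorem C is proved. ∎
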